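\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\bfa}{{\boldsymbol{a}}}
\newcommand{\bfb}{{\boldsymbol{b}}}
\newcommand{\bfc}{{\boldsymbol{c}}}
\newcommand{\bfe}{{\boldsymbol{e}}}
\newcommand{\bfu}{{\boldsymbol{u}}}
\newcommand{\bfv}{{\boldsymbol{v}}}
\newcommand{\MP}{\mathrm{MP}}
\newcommand{\tpi}{{\tilde{\pi}}}
\newcommand{\tnu}{{\tilde{\nu}}}
\newcommand{\tmu}{{\tilde{\mu}}}
\newcommand{\ttau}{{\tilde{\tau}}}
\newcommand{\trho}{{\tilde{\rho}}}
\newcommand{\tgamma}{{\tilde{\gamma}}}
\newcommand{\tB}{{\tilde{B}}}
\newcommand{\tS}{{\tilde{S}}}
\newcommand{\tT}{{\tilde{T}}}
\newcommand{\multi}[1]{\{\!\!\{#1\}\!\!\}}
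\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\mx}{mx}
\DeclareMathOperator{\nb}{nb}
\DeclareMathOperator{\vb}{vb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\title[Short Proofs for the Diagram-Like Basis]{Short Proofs for the Diagram-Like Basis of the Multiset Partition Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\textbf{Abstract} The multiset partition algebra is to polynomials what the partition algebra is to tensors. Wilson identified it, by an explicit rescaling of orbit bases, with an algebra built from the partition algebra and the idempotents of Young subgroups. This identification gives the diagram-like basis and its change-of-basis formula. We prove it with a single orbit count, by multiplying sums over whole orbits instead of orbit representatives. We also give short proofs of Wilson's accompanying theorems on centralizers, irreducible representations and generators. The last of these proofs uses fewer generators and works at every value of the parameter.

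\section{Introduction}

Schur--Weyl duality says that the operators on $V_n^{\otimes r}$ commuting with $GL_n$, where $V_n=\C^n$, are spanned by the permutations of the tensor factors. More operators commute with the subgroup $\SG_n$ of permutation matrices. For $n\geq 2r$ they form the partition algebra $P_r(n)$ of Jones \cite{Jon94} and Martin \cite{Mar94}. This algebra has an orbit basis, which records matrix entries, and a diagram basis, whose elements multiply by stacking.

Howe duality concerns instead the space $\PP^r(V_{n,k})$ of homogeneous polynomials of degree $r$ on $n\times k$ matrices. Orellana and Zabrocki \cite{OZ20} defined the multiset partition algebra $\MP_{r,k}(x)$ by the structure constants of an orbit basis, and showed that $\MP_{r,k}(n)$ is the centralizer of $\SG_n$ on this space for $n\geq 2r$. Wilson \cite{Wil24} supplied the counterpart of the diagram basis. He formed a \emph{painted algebra} $\tilde P_{r,k}(x)$ from $P_r(x)$ and proved that an explicit rescaling of orbit bases is an isomorphism
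\[\tilde P_{r,k}(x)\cong\MP_{r,k}(x).\]
This is \cite[Theorem 8.1]{Wil24}; statement numbers refer to the arXiv version. Our main purpose is to give a short proof of it. We also reprove the other three theorems of that paper, which
\begin{enumerate}
\item[(a)] describe $\End_G(\PP^r(V_{n,k}))$ for $G\subseteq GL_n$ as a painted algebra,
\item[(b)] construct the irreducible $\MP_{r,k}(n)$-modules on tableaux, and
\item[(c)] give generators for $\MP_{r,k}(n)$.
\end{enumerate}

A multiset partition is an orbit of set partitions under a product of Young subgroups. To compute a product, Wilson fixes one representative of each orbit and counts the permutations of the middle row that produce a given three-row multiset partition. This takes five lemmas on stabilizers, their products and matchings of blocks. We multiply the two full orbit sums instead. Each relevant three-row set partition then occurs exactly once, so the only thing left to count is the size of an orbit.

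The closest other work is that of Narayanan, Paul and Srivastava \cite{NPS19}. They treat an algebra attached to a single composition, also view its basis as a set of orbits of set partitions, and embed it in the partition algebra as an idempotent subalgebra. Their argument goes through the actions on tensor and symmetric powers, and they leave open the comparison with \cite{OZ20}. Our proof of the isomorphism needs no representation and no specialization of $x$. Its only outside input is the product rule for the orbit basis of the ordinary partition algebra, which Wilson's proof also uses.

For (b), Young's rule takes the place of the dimension formula of \cite{OZ20} and the multiset RSK correspondence. For $k=1$, Orme\~no Bast\'ias, Martin and Ryom-Hansen \cite{OMR24} have already given bases of these modules counted by Kostka numbers. For (c), we keep Wilson's notion of a nonbasic block and his way of removing one. A different ordering of diagrams allows one induction, with one generator at each step, to replace his three lemmas and concluding induction. We use the definitions of \cite{Wil24} throughout, but none of its results.

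Section \ref{sec:prelim} recalls the two algebras, and Section \ref{sec:orbits} contains the orbit count. Section \ref{sec:painted} sets up the painted algebra and its bases and proves (a). The isomorphism is proved in Section \ref{sec:iso}. Sections \ref{sec:reps} and \ref{sec:gens} prove (b) and (c).

\section{Preliminaries and Definitions}\label{sec:prelim}

Fix integers $r,k\geq1$, a field $K$ of characteristic zero, and $x\in K$. The cases considered in \cite{Wil24} are $K=\C(x)$, and $K=\C$ with $x=n\geq2r$.

\subsection{Set and Multiset Partitions}

Let $[r]=\{1,\dots,r\}$. For $\bfa\in\mathbb{Z}_{\geq0}^k$ put $|\bfa|=\sum_j\bfa_j$ and $\bfa!=\prod_j\bfa_j!$. Let $W_{r,k}$ be the set of such $\bfa$ with $|\bfa|=r$, and let $\bfe_1,\dots,\bfe_k$ be the unit vectors.

A \emph{$t$-row set partition} is a set partition of $[t]\times[r]$, pictured as $t$ rows of $r$ vertices with row $1$ on top. A \emph{$t$-row multiset partition} $\trho$ is a multiset of nonempty multisets from $[t]\times[k]$, called blocks, having in total $r$ elements in each row. An element $(i,j)$ is pictured as a vertex of \emph{color} $j$ in row $i$. When $t=2$ we write $j$ and $\bar j$ for $(1,j)$ and $(2,j)$. The \emph{type} of $\trho$ is $(\bfa^1,\dots,\bfa^t)$, where $\bfa^i\in W_{r,k}$ counts the colors in row $i$.

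We write $\ell$ for the number of blocks, and $m_y(Y)$ for the multiplicity of $y$ in a multiset $Y$. Put
\[
m(\trho)!=\prod_{\tB\text{ distinct}}m_\tB(\trho)!,
\qquad
f_i(\trho)=\prod_{\tB\in\trho}\ \prod_{j=1}^k m_{(i,j)}(\tB)!,
\]
where the blocks in the second formula are taken with multiplicity.

For a three-row set or multiset partition $\gamma$, let $\gamma_{ij}$ be the two-row partition obtained by keeping rows $i$ and $j$ and discarding blocks that become empty. Put
\[b_\gamma(x)=\prod_{p=\ell(\gamma_{13})}^{\ell(\gamma)-1}(x-p).\]
This falling factorial has one factor for each block lying wholly in the middle row.

\subsection{Partition Algebra}

The $K$-algebra $P_r(x)$ has a \emph{diagram basis} $\{\LL_\pi\}$ indexed by two-row set partitions. The product $\LL_\pi\LL_\nu$ is found by stacking $\pi$ on $\nu$, erasing the middle row while keeping the connections through it, and multiplying by $x$ for each component that is lost. The \emph{orbit basis} $\{\TT_\pi\}$ is defined by $\LL_\pi=\sum_{\nu\leq\pi}\TT_\nu$, where $\nu\leq\pi$ means that $\nu$ is a coarsening of $\pi$. By \cite[Theorem 4.14]{BH19},
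\begin{equation}\label{eq:T}
\TT_\pi\TT_\nu=\sum_{\gamma_{12}=\pi,\ \gamma_{23}=\nu}b_\gamma(x)\,\TT_{\gamma_{13}},
\end{equation}
where $\gamma$ runs over three-row set partitions. This is an identity over $\mathbb{Z}[x]$, so it holds for every value of $x$.

A permutation $\sigma\in\SG_r$ gives the element $\LL_\sigma$ whose blocks join top vertex $\sigma(i)$ to bottom vertex $i$. Multiplying $\LL_\pi$ by such elements on the left and right relabels the top and bottom rows of $\pi$. Relabeling respects coarsening, so the same is true of $\TT_\pi$.

\subsection{Multiset Partition Algebra}

For two-row multiset partitions $\tpi$ and $\tnu$, let $\tilde\Gamma^\tpi_\tnu$ be the set of three-row multiset partitions $\tgamma$ with $\tgamma_{12}=\tpi$ and $\tgamma_{23}=\tnu$. For such a $\tgamma$, let $\tgamma_\tS$ be the multiset of its blocks whose restriction to the outer rows is $\tS$. In particular, $\tgamma_\emptyset$ consists of the blocks inside the middle row.

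By definition \cite[Section 3]{OZ20}, $\MP_{r,k}(x)$ has a basis $\{\XX_\tpi\}$ indexed by two-row multiset partitions, with
\[
\XX_\tpi\XX_\tnu=\sum_{\tgamma\in\tilde\Gamma^\tpi_\tnu}
\Bigg(\prod_{\substack{\tS\in\tgamma_{13}\\ \text{distinct}}}\frac{\ell(\tgamma_\tS)!}{m(\tgamma_\tS)!}\Bigg)
\frac{b_\tgamma(x)}{m(\tgamma_\emptyset)!}\,\XX_{\tgamma_{13}}.
\]
Here $\ell(\tgamma_\tS)$ is the multiplicity of $\tS$ in $\tgamma_{13}$. Moreover, the $\tgamma_\tS$ together with $\tgamma_\emptyset$ divide up the blocks of $\tgamma$ without separating equal blocks. The rule therefore reads
\begin{equation}\label{eq:X}
\XX_\tpi\XX_\tnu=\sum_{\tgamma\in\tilde\Gamma^\tpi_\tnu}\frac{m(\tgamma_{13})!}{m(\tgamma)!}\,b_\tgamma(x)\,\XX_{\tgamma_{13}}.
\end{equation}

\section{Counting Orbits Under Young Subgroups}\label{sec:orbits}

Each $\bfa\in W_{r,k}$ colors $[r]$: the first $\bfa_1$ numbers get color $1$, the next $\bfa_2$ get color $2$, and so on. The color-preserving permutations form the Young subgroup $\SG_\bfa$, of order $\bfa!$. Coloring row $i$ of a $t$-row set partition $\rho$ by $\bfa^i$, for each $i$, gives a multiset partition $\trho$ of type $(\bfa^1,\dots,\bfa^t)$. We call $\rho$ a \emph{lift} of $\trho$. Every multiset partition has a lift, obtained by numbering the vertices of each row in order of color.

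The following count is classical. It gives, for instance, the coefficients in the multivariate Fa\`a di Bruno formula \cite{Har06}.

\begin{lemma}\label{lem:count}
If $\trho$ has type $(\bfa^1,\dots,\bfa^t)$, its lifts form a single orbit of $\SG_{\bfa^1}\times\dots\times\SG_{\bfa^t}$, of size
\[N(\trho)=\frac{1}{m(\trho)!}\prod_{i=1}^t\frac{\bfa^i!}{f_i(\trho)}.\]
\end{lemma}

\begin{proof}
The group sends lifts to lifts. To specify an element taking a lift $\rho$ to a lift $\rho'$, first match the blocks of $\rho$ with identically colored blocks of $\rho'$. This can be done in $m(\trho)!$ ways. Then choose, for each matched pair, a bijection preserving rows and colors. This can be done in $\prod_if_i(\trho)$ ways. So the action on lifts is transitive, with stabilizers of order $m(\trho)!\prod_if_i(\trho)$.
\end{proof}

\section{The Painted Algebra and Its Diagram-Like Basis}\label{sec:painted}

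For $\bfa\in W_{r,k}$, let $s_\bfa=\frac1{\bfa!}\sum_{\sigma\in\SG_\bfa}\sigma$, an idempotent of $K\SG_r$.

\begin{defi}
Let $A$ be an algebra with a homomorphism $K\SG_r\to A$, and let $M$ be an $A$-module. The \emph{painted algebra} and \emph{painted module} are the external direct sums
\[\tilde A=\bigoplus_{\bfa,\bfb\in W_{r,k}}s_\bfa As_\bfb,\qquad \tilde M=\bigoplus_{\bfa\in W_{r,k}}s_\bfa M.\]
Their elements multiply as matrices and column vectors indexed by $W_{r,k}$. The painted algebra of $P_r(x)$ is written $\tilde P_{r,k}(x)$.
\end{defi}

For $\tpi$ of type $(\bfa,\bfb)$ with a lift $\pi$, set $\DD_\tpi=s_\bfa\LL_\pi s_\bfb$ and $\OO_\tpi=s_\bfa\TT_\pi s_\bfb$, both in the $(\bfa,\bfb)$ summand of $\tilde P_{r,k}(x)$.

\begin{prop}\label{prop:basis}
These elements do not depend on the lift. Both $\{\DD_\tpi\}$ and $\{\OO_\tpi\}$ are bases of $\tilde P_{r,k}(x)$.
\end{prop}

\begin{proof}
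The two idempotents average over the orbit of $\pi$. By Lemma \ref{lem:count},
\begin{equation}\label{eq:avg}
N(\tpi)\DD_\tpi=\sum_{\pi\text{ lifts }\tpi}\LL_\pi,
\qquad
N(\tpi)\OO_\tpi=\sum_{\pi\text{ lifts }\tpi}\TT_\pi.
\end{equation}
In either family, the elements of type $(\bfa,\bfb)$ span $s_\bfa P_r(x)s_\bfb$ because they are the projections of a basis. They are independent because distinct orbits are disjoint.
\end{proof}

The $\DD_\tpi$ form Wilson's \emph{diagram-like basis}. Suppose that $\tpi$ and $\tnu$ have types $(\bfa,\bfb)$ and $(\bfb',\bfc)$ and lifts $\pi$ and $\nu$. Expanding the middle idempotent gives the product rule
\begin{equation}\label{eq:D}
\DD_\tpi\DD_\tnu=\frac{\delta_{\bfb,\bfb'}}{\bfb!}\sum_{\sigma\in\SG_\bfb}s_\bfa\LL_\pi\LL_\sigma\LL_\nu s_\bfc.
\end{equation}
In words, one averages over all color-preserving ways of stacking $\tpi$ on $\tnu$.

In the rest of this section, $K=\C$ and all spaces are finite-dimensional. The next lemma is the usual description of a corner of an endomorphism algebra.

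\begin{lemma}\label{lem:paint}
\leavevmode
\begin{enumerate}
\item If $M$ carries commuting actions of a group $G$ and of $\SG_r$, then the painted algebra of $\End_G(M)$ is isomorphic to $\End_G(\tilde M)$.
\item If $A$ is semisimple, with simple modules $M^\lambda$, then the action on the painted modules gives $\tilde A\cong\bigoplus_\lambda\End_\C(\tilde M^\lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Restriction is a bijection $s_\bfa\End_G(M)s_\bfb\to\Hom_G(s_\bfb M,s_\bfa M)$, with inverse $g\mapsto g\circ s_\bfb$. It respects composition, and summing over $\bfa$ and $\bfb$ proves (1). For (2), write $A\cong\bigoplus_\lambda\End_\C(M^\lambda)$ and apply (1) to each summand with $G$ trivial.
\end{proof}

The group $GL_n$ acts on $V_{n,k}=V_n\otimes\C^k$ through the first factor, and on $\PP^r(V_{n,k})$ by $(g.F)(X)=F(g^{-1}X)$.

\begin{theorem}[{cf.\ \cite[Theorem 5.3]{Wil24}}]\label{thm:cent}
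Let $G$ be any subgroup of $GL_n$, and let $A=\End_G(V_n^{\otimes r})$. Then
\[\End_G(\Sym^rV_{n,k})\cong\tilde A,\qquad \End_G(\PP^r(V_{n,k}))\cong\tilde A^{\mathrm{op}}.\]
If $A$ is semisimple, then $\End_G(\PP^r(V_{n,k}))\cong\tilde A$.
\end{theorem}

\begin{proof}
As $GL_n$-modules,
\[\Sym^r(V_n^{\oplus k})\cong\bigoplus_{\bfa\in W_{r,k}}\bigotimes_{j=1}^k\Sym^{\bfa_j}V_n\cong\bigoplus_{\bfa\in W_{r,k}}s_\bfa V_n^{\otimes r}.\]
Lemma \ref{lem:paint}(1) gives the first isomorphism. The second follows because $\PP^r(V_{n,k})$ is the dual module. If $A$ is semisimple, then $\tilde A$ is a sum of matrix algebras by Lemma \ref{lem:paint}(2), so it is isomorphic to its opposite.
\end{proof}

\begin{rema}
Painted algebras are defined in \cite[Definition 4.2]{Wil24} only for semisimple algebras, so the last assertion is Wilson's theorem. It applies to every finite or reductive $G$. For arbitrary $G$ the opposite cannot be dropped. Take $r=k=1$, and let $G$ be the unit group of an algebra $B\not\cong B^{\mathrm{op}}$, acting on $V_n=B$ by left multiplication. Then $\tilde A=A\cong B^{\mathrm{op}}$, whereas $\End_G(V_n^*)\cong B$.
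\end{rema}

\section{The Isomorphism and the Change-of-Basis Formula}\label{sec:iso}

For $\tpi$ of type $(\bfa,\bfb)$, define
\[\omega(\tpi)=\frac{m(\tpi)!\,f_2(\tpi)}{\bfa!}.\]
This is Wilson's scalar: in his notation, $\bfa!=|\SG_\bfa|$ and $f_2(\tpi)=\prod_{\tB\in\tpi}m(\tB|_{[\bar k]})!$.

\begin{theorem}[{\cite[Theorem 8.1]{Wil24}}]\label{thm:main}
The linear map
\[\varphi:\tilde P_{r,k}(x)\to\MP_{r,k}(x),\qquad\OO_\tpi\mapsto\omega(\tpi)\XX_\tpi,\]
is an isomorphism of algebras.
\end{theorem}

\begin{proof}
The scalars $\omega(\tpi)$ are nonzero, so $\varphi$ is bijective. Let $\tpi$ and $\tnu$ have types $(\bfa,\bfb)$ and $(\bfb',\bfc)$. If $\bfb\neq\bfb'$, then $\OO_\tpi\OO_\tnu$ and $\XX_\tpi\XX_\tnu$ both vanish, so assume that $\bfb=\bfb'$.

Sum \eqref{eq:T} over all lifts $\pi$ of $\tpi$ and $\nu$ of $\tnu$. A three-row set partition $\gamma$ contributes if and only if $\gamma_{12}$ lifts $\tpi$ and $\gamma_{23}$ lifts $\tnu$, and it then contributes once. Since coloring commutes with deleting a row, these $\gamma$ are exactly the lifts of the members of $\tilde\Gamma^\tpi_\tnu$. By \eqref{eq:avg},
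\[
N(\tpi)N(\tnu)\,\OO_\tpi\OO_\tnu=\sum_{\tgamma\in\tilde\Gamma^\tpi_\tnu}b_\tgamma(x)\sum_{\gamma\text{ lifts }\tgamma}\TT_{\gamma_{13}}.
\]
Multiply by $s_\bfa$ on the left and by $s_\bfc$ on the right. The left side is unchanged, and each $\TT_{\gamma_{13}}$ becomes $\OO_{\tgamma_{13}}$. Hence
\begin{equation}\label{eq:O}
\OO_\tpi\OO_\tnu=\sum_{\tgamma\in\tilde\Gamma^\tpi_\tnu}\frac{N(\tgamma)}{N(\tpi)N(\tnu)}\,b_\tgamma(x)\,\OO_{\tgamma_{13}}.
\end{equation}

Fix $\tgamma$ in this sum and write $f_i=f_i(\tgamma)$. Deleting a row does not change these numbers for the other rows, so Lemma \ref{lem:count} gives
\[
N(\tgamma)=\frac{\bfa!\,\bfb!\,\bfc!}{m(\tgamma)!\,f_1f_2f_3},\qquad
N(\tpi)=\frac{\bfa!\,\bfb!}{m(\tpi)!\,f_1f_2},\qquad
N(\tnu)=\frac{\bfb!\,\bfc!}{m(\tnu)!\,f_2f_3}.
\]
Since $\omega(\tgamma_{13})=m(\tgamma_{13})!\,f_3/\bfa!$, we obtain
\begin{align*}
\frac{N(\tgamma)}{N(\tpi)N(\tnu)}\,\omega(\tgamma_{13})
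&=\frac{m(\tpi)!\,f_2}{\bfa!}\cdot\frac{m(\tnu)!\,f_3}{\bfb!}\cdot\frac{m(\tgamma_{13})!}{m(\tgamma)!}\\
&=\omega(\tpi)\,\omega(\tnu)\,\frac{m(\tgamma_{13})!}{m(\tgamma)!}.
\end{align*}
Thus $\varphi$ carries the sum \eqref{eq:O}, term by term, to $\omega(\tpi)\omega(\tnu)$ times the sum \eqref{eq:X}. That is, $\varphi(\OO_\tpi\OO_\tnu)=\varphi(\OO_\tpi)\varphi(\OO_\tnu)$.
\end{proof}

The change-of-basis formula follows at once. Multiplying $\LL_\pi=\sum_{\nu\leq\pi}\TT_\nu$ by $s_\bfa$ and $s_\bfb$ and applying $\varphi$ gives
\[\varphi(\DD_\tpi)=\sum_{\tnu}c_{\tnu,\tpi}\,\omega(\tnu)\,\XX_\tnu.\]
Here $\tnu$ runs over the multiset partitions of the same type as $\tpi$, and $c_{\tnu,\tpi}$ counts the lifts of $\tnu$ that coarsen a fixed lift $\pi$ of $\tpi$.

\begin{exam}
Let $r=2$ and $k=1$, and take
\begin{align*}
\tpi&=\multi{\multi{1,1},\multi{\bar1},\multi{\bar1}},&
\tnu&=\multi{\multi{1},\multi{1},\multi{\bar1,\bar1}},\\
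\tmu&=\multi{\multi{1,1},\multi{\bar1,\bar1}},&
\ttau&=\multi{\multi{1,1,\bar1,\bar1}}.
\end{align*}
The set $\tilde\Gamma^\tpi_\tnu$ has two members, and \eqref{eq:O} and \eqref{eq:X} become
\begin{align*}
\OO_\tpi\OO_\tnu&=(x-2)(x-3)\OO_\tmu+(x-1)(x-2)\OO_\ttau,\\
\XX_\tpi\XX_\tnu&=\tfrac12(x-2)(x-3)\XX_\tmu+\tfrac12(x-1)(x-2)\XX_\ttau.
\end{align*}
These agree under $\varphi$, since $\omega(\tnu)=2$ and $\omega(\tpi)=\omega(\tmu)=\omega(\ttau)=1$.
\end{exam}

\begin{rema}
Scaling each $(\bfa,\bfb)$ summand by $\bfa!/\bfb!$ is an automorphism of $\tilde P_{r,k}(x)$. Hence the theorem also holds with $\bfb!$ in the denominator of $\omega$, which is the normalization used in \cite[Example 8.2]{Wil24}.
\end{rema}

From now on we identify $\MP_{r,k}(x)$ with $\tilde P_{r,k}(x)$ by means of $\varphi$.

\section{Irreducible Representations}\label{sec:reps}

Let $K=\C$ and $x=n\geq2r$. For $\lambda\vdash n$, let $\lambda^*$ be $\lambda$ without its first part. A \emph{marked partition} is a pair $(\rho,E)$, where $\rho$ is a set partition of $[r]$ and $E$ is a set of $|\lambda^*|$ of its blocks. A \emph{set partition tableau} $T$ of shape $\lambda$ is a marked partition together with a bijective filling of $\lambda^*$ by $E$. The unmarked blocks are displayed in the first row of $\lambda$, after $n-\ell(\rho)$ empty boxes, and their order there carries no information.

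We use the following description of the simple modules of the ordinary partition algebra \cite{HJ20}. The algebra $P_r(n)$ is semisimple, and its simple modules $P_r^\lambda$ are indexed by the $\lambda\vdash n$ with $|\lambda^*|\leq r$. As a vector space,
\[P_r^\lambda=\bigoplus_{(\rho,E)}S_{\rho,E},\]
where $S_{\rho,E}$ is the Specht module of shape $\lambda^*$ on the alphabet $E$. A tableau $T$ determines a polytabloid $v_T\in S_{\rho,E}$, and permutations act by relabeling: $\LL_\sigma v_T=v_{\sigma T}$.

We also use three classical facts about Specht modules \cite[Chapter 2]{Sag01}. Exchanging two entries of a column negates a polytabloid. For any total order on the alphabet, the standard polytabloids form a basis. Finally, by Young's rule, the subspace fixed by a Young subgroup $\SG_\alpha$ has dimension equal to the number of semistandard tableaux of the given shape with content $\alpha$.

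Coloring the numbers in $T$ by $\bfa\in W_{r,k}$ gives a \emph{multiset partition tableau} $\tT$. Matching blocks as in Lemma \ref{lem:count} shows that two tableaux, or two marked partitions, have the same coloring exactly when they lie in the same $\SG_\bfa$-orbit. So $w_\tT=s_\bfa v_T$ is a well-defined element of the $\bfa$ summand of the painted module
\[\MP_{r,k}^\lambda=\bigoplus_{\bfa\in W_{r,k}}s_\bfa P_r^\lambda.\]

The \emph{last-letter order} compares multisets lexicographically after listing their elements from largest to smallest. We display the first row of $\tT$ in this order, and call $\tT$ \emph{semistandard} if its rows weakly increase and its columns strictly increase away from the first row. The first row has at least $n-r\geq r\geq\lambda_2$ empty boxes, so this is a condition on the filling of $\lambda^*$ alone.

\begin{theorem}[{\cite[Theorem 6.2]{Wil24}}]
The $w_\tT$ with $\tT$ semistandard of shape $\lambda$ form a basis of $\MP_{r,k}^\lambda$. As $\lambda$ runs over the shapes admitting such a tableau, the $\MP_{r,k}^\lambda$ are all the irreducible $\MP_{r,k}(n)$-modules, each occurring once.
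\end{theorem}

\begin{proof}
By Lemma \ref{lem:paint}(2), the nonzero $\MP_{r,k}^\lambda$ are the irreducible modules, each occurring once. It remains to prove the first assertion.

Fix $\bfa$. The space $s_\bfa P_r^\lambda$ is the direct sum of the spaces $s_\bfa S_{\rho,E}$, with one $(\rho,E)$ taken from each $\SG_\bfa$-orbit. Fix such a pair, and let $H\subseteq\SG_\bfa$ be its stabilizer. The summands of $P_r^\lambda$ in its orbit form $\operatorname{Ind}_H^{\SG_\bfa}S_{\rho,E}$, so $\dim s_\bfa S_{\rho,E}=\dim (S_{\rho,E})^H$ by Frobenius reciprocity. The group $H$ acts on $E$ as the Young subgroup of all permutations that send each block to an identically colored one. By Young's rule, $\dim s_\bfa S_{\rho,E}$ is the number of semistandard $\tT$ arising from $(\rho,E)$. It is therefore enough to show that the corresponding $w_\tT$ span this space.

Order $E$ so that the colorings of its members weakly increase in last-letter order. The $v_T$ that are standard for this order span $S_{\rho,E}$, and their colorings $\tT$ weakly increase along rows and columns. If such a $\tT$ is not semistandard, two marked blocks in one column of $T$ are colored identically. Some $\sigma\in\SG_\bfa$ exchanges these two blocks and fixes everything else. Then $s_\bfa v_T=s_\bfa\LL_\sigma v_T=-s_\bfa v_T$, so $w_\tT=0$. Hence the semistandard $w_\tT$ span.
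\end{proof}

\begin{rema}
The order on $E$ has to be chosen after the coloring, because coloring need not preserve last-letter order (compare \cite[Remark 3.6]{Wil24}). For example, $\{1,2\}<\{3\}$, but with a single color these blocks become $\multi{1,1}>\multi{1}$.
\end{rema}

\section{Generators}\label{sec:gens}

We return to arbitrary $K$ and $x$, and call a two-row multiset partition a \emph{diagram}. Write $(\bfu|\bfv)$ for the block with color counts $\bfu$ on top and $\bfv$ on the bottom. A \emph{vertical bar} is a block $(\bfe_i|\bfe_i)$, and a block is \emph{nonbasic} if it is neither a vertical bar nor a singleton.

Wilson's generators are two families of diagram-like basis elements. The diagram of $P_{i,j,\bfc}$ has singletons $\multi{i}$ and $\multi{\bar j}$, and vertical bars with color counts $\bfc\in W_{r-1,k}$. The diagram of $R_{\bfu,\bfv,\bfc}$ has a block $(\bfu|\bfv)$ with $|\bfu|=|\bfv|\geq1$, and vertical bars with color counts $\bfc\in W_{r-|\bfu|,k}$.

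Let $\tnu$ be a diagram with top color counts $\bfa$. In \eqref{eq:D}, a stacking of a generator on $\tnu$ matters only through where its bottom singleton, or its block $(\bfu|\bfv)$, lands. This gives two rules, valid whenever the subscripts are nonnegative.

\begin{itemize}
\item \emph{Cutting.} The product $P_{i,i,\bfa-\bfe_i}\DD_\tnu$ is an average over the top vertices $z$ of color $i$ in $\tnu$. The term for $z$ is the diagram obtained by making $z$ a singleton, with a factor $x$ if it already was one.
\item \emph{Merging.} The product $R_{\bfu,\bfv,\bfa-\bfv}\DD_\tnu$ is an average over the sets $Z$ of top vertices of $\tnu$ with color counts $\bfv$. The term for $Z$ is the diagram obtained by uniting the blocks that meet $Z$ and recoloring $Z$ to have color counts $\bfu$. No factor of $x$ occurs, since every block of the generator reaches the top row.
\end{itemize}

Let $\mx(\tpi)$ be the size of a largest block of $\tpi$, let $\nb(\tpi)$ be its number of nonbasic blocks, and let $\vb(\tpi)$ be its number of vertical bars. Say that one diagram is \emph{earlier} than another if its triple $(-\mx,\nb,\vb)$ is lexicographically smaller.

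\begin{theorem}\label{thm:gens}
For every $x\in K$, the algebra $\MP_{r,k}(x)$ is generated by the elements $P_{i,i,\bfc}$ and $R_{\bfu,\bfv,\bfc}$.
\end{theorem}

This contains \cite[Theorem 7.11]{Wil24}, where $x=n\geq2r$ and the generating set also includes the $P_{i,j,\bfc}$ with $i\neq j$.

\begin{proof}
There are finitely many diagrams, so we may show by induction that each $\DD_\tpi$ lies in the subalgebra generated. It suffices to check that either $\DD_\tpi$ is a generator, or there are a generator $g$ and an earlier diagram $\tnu$ with
\begin{equation}\label{eq:step}
g\,\DD_\tnu=q\,\DD_\tpi+(\text{a combination of diagrams earlier than }\tpi)
\end{equation}
for a rational number $q>0$. Turning diagrams upside down is an anti-automorphism that preserves the generating set and the triple, so we may do this freely.

\emph{Case 1: $\tpi$ has a singleton.} We may assume it is on top, with color $i$. Form $\tnu$ by joining it to a largest block among the others. Then $\mx(\tnu)=\mx(\tpi)+1$, so $\tnu$ is earlier. Apply the cutting rule to $\tnu$ with color $i$. Each cut in the enlarged block gives $\tpi$, with no factor of $x$, and there is at least one such cut. Every other cut leaves the enlarged block intact, so it gives an earlier diagram. This proves \eqref{eq:step}.

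\emph{Case 2: $\tpi$ has no singleton and $\nb(\tpi)\leq1$.} Then $\tpi$ consists of one block $(\bfu|\bfv)$, possibly itself a vertical bar, together with vertical bars. This forces $|\bfu|=|\bfv|$, so $\DD_\tpi$ is a generator $R_{\bfu,\bfv,\bfc}$.

\emph{Case 3: $\tpi$ has no singleton and $\nb(\tpi)\geq2$.} Let $(\bfu|\bfv)$ be a smallest nonbasic block. We may assume that $d=|\bfu|-|\bfv|\geq0$. Form $\tnu$ by replacing this block with vertical bars of color counts $\bfv$ and $d$ top singletons of color $1$. These are the only singletons of $\tnu$. A largest remaining nonbasic block is a largest block of both diagrams. Hence
\[\mx(\tnu)=\mx(\tpi),\qquad\nb(\tnu)=\nb(\tpi)-1,\qquad\vb(\tnu)=\vb(\tpi)+|\bfv|,\]
and $\tnu$ is earlier. Apply the merging rule to $\tnu$ with $g=R_{\bfu,\bfv+d\bfe_1,\bfc}$, where $\bfc$ counts the top colors of $\tpi$ outside the chosen block. Merging never decreases $\mx$, so a term is earlier than $\tpi$ whenever its pair $(\nb,\vb)$ is lexicographically smaller.

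If $Z$ meets a nonbasic block, its term has at most $\nb(\tnu)$ nonbasic blocks and is earlier. Otherwise, $Z$ consists of $j\leq d$ singletons and the tops of $|\bfv|+d-j$ vertical bars.
\begin{itemize}
\item If $j<d$, then $|\bfu|>|\bfv|$ and $|\bfu|+|\bfv|\geq2$, so $|\bfu|\geq2$ and the merged block is nonbasic. The term has $\nb(\tpi)$ nonbasic blocks and $\vb(\tpi)-(d-j)$ vertical bars, so it is earlier.
\item If $j=d$, the chosen bars have color counts $\bfv$. The merged block is then $(\bfu|\bfv)$, and the term is $\tpi$. Such a $Z$ exists by the construction of $\tnu$.
\end{itemize}
This proves \eqref{eq:step} and completes the induction.
\end{proof}

\begin{exam}
Let $r=3$, $k=1$ and $\tpi=\multi{(2|0),(1|1),(0|2)}$. Removing the block $(2|0)$ as in Case 3 gives $\tnu=\multi{(1|0),(1|0),(1|1),(0|2)}$. There are three choices of $Z$, and
\[R_{2,2,1}\DD_\tnu=\tfrac13\DD_\tpi+\tfrac23\DD_\tmu,\qquad\tmu=\multi{(2|1),(1|0),(0|2)}.\]
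The diagram $\tmu$ has a block of size three, so it is earlier than $\tpi$.
\end{exam}

\end{document}
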